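\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{mainque}{Question}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\sq}{\mathrm{sq}}

\title[Abelian equivalence and Albanese kernels]{Cycles killed by all regular homomorphisms need not come from Albanese kernels}
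\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct algebraically trivial cycles that are killed by every regular homomorphism to an abelian variety, and no nonzero multiple of which is the image of an Albanese-trivial zero-cycle under a correspondence. Thus Samuel's abelian equivalence is not generated by its restriction to zero-cycles. The examples are differences of translates of the Ceresa cycle of a curve of genus four, and they exist in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $\Omega$, and let $\A^n(X)\subseteq\CH^n(X)$ be the group of algebraically trivial cycle classes of codimension $n$. By a family of cycles on $X$ we mean a smooth projective variety $T$ together with a class $\Gamma\in\CH^n(T\times X)$. Following Samuel \cite{Sam}, a homomorphism $\phi:\A^n(X)\to A(\Omega)$ to an abelian variety is \emph{regular} if, for every family and every $t_0\in T(\Omega)$, the map
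\[
T(\Omega)\longrightarrow A(\Omega),\qquad t\longmapsto\phi\bigl(\Gamma_*([t]-[t_0])\bigr),
\]
is a morphism. A class killed by all regular homomorphisms is \emph{abelian equivalent to zero}. These classes form a subgroup $\A^n_{\ab}(X)$.

Samuel showed that $\A^n_{\ab}(X)$ contains the group $\A^n_{\sq}(X)$ of classes \emph{square equivalent to zero} \cite[Prop.~11]{Sam}. The latter is generated by the second differences
\[
\Gamma_*\bigl(([a]-[a'])\times([b]-[b'])\bigr)
\]
of families parameterized by products $T_1\times T_2$; see also \cite{HSai}. One should not expect the reverse inclusion, even for zero-cycles. A very general surface of large degree has nonzero Albanese kernel \cite{Mum}, although its transcendental cohomology does not occur in any product of curves \cite[\S7]{Del72}. This objection disappears if all Albanese kernels are allowed. We therefore say that a class is \emph{Albanese equivalent to zero} if it lies in
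\[
\A^n_{\alb}(X):=\sum_{(T,\Gamma)}\Gamma_*\ker\bigl(\A_0(T)\to\Alb_T(\Omega)\bigr).
\]
Morphisms from $T$ to abelian varieties factor through $\Alb_T$, so that
\[
\A^n_{\sq}(X)\subseteq\A^n_{\alb}(X)\subseteq\A^n_{\ab}(X).
\]
The converse to Samuel's result then takes the following form.

\begin{mainque}\label{Q:main}
Is $\A^n_{\ab}(X)=\A^n_{\alb}(X)$, at least up to torsion?
\end{mainque}

This is a weak form of Abel's theorem in higher codimension, in which the vanishing of the Abel--Jacobi invariant is replaced by the vanishing of all regular invariants. The quotient $\A^n(X)/\A^n_{\alb}(X)$ is obtained by gluing the Albanese varieties of all parameter spaces, a construction whose sheaf-theoretic version underlies the higher Picard sheaves of Ayoub and Barbieri-Viale \cite{ABV}. The question asks whether abelian varieties separate the points of this quotient. We have not found it in print in exactly these terms, and we know of no earlier answer.

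The answer is yes for divisors and for zero-cycles, by the theory of the Picard and Albanese varieties. Over $\C$, Murre \cite{Mur} proved that $\A^2_{\ab}(X)$ is the kernel of the Abel--Jacobi map. The closest earlier work concerns the higher Griffiths groups of S.~Saito \cite{SSai}, in which $\A^n_{\alb}(X)_\Q$ appears under the name $Z_0F^2\CH^n(X)$. Abel--Jacobi trivial cycles outside this subgroup are known; see \cite{SSai}, Ikeda's examples on Jacobians \cite{Ike}, and those of Qui\~nones Estrella on abelian fourfolds \cite{Qui}. Such results do not decide Question~\ref{Q:main}. In codimension three a regular homomorphism need not factor through the Abel--Jacobi map \cite{OS}, and there is no description of all regular homomorphisms. A conjecture of Kahn even predicts that there need be no universal one (see the discussion of \cite[Thm.~1.5]{CH}). For a recent motivic treatment of abelian equivalence, see \cite{HP}.

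\medskip

We show that the answer to Question~\ref{Q:main} is no. Let $(C,o)$ be a pointed curve with Jacobian $J$, let $c\in\CH_1(J)$ be the class of $C$ embedded by $p\mapsto[p-o]$, and let $\kappa=c-[-1]_*c$ be the Ceresa cycle. Write $\tau_x$ for translation by $x$.

\begin{mainthm}\label{T:main}
Let $F$ be $\Q$ or $\F_p(t)$. There is a pointed curve $(C,o)$ of genus four over $F$ with the following properties. Let $\Omega\supseteq F$ be algebraically closed, let $x\in J(\Omega)$, and set
\[
z_x:=\tau_{x*}\kappa-\kappa\in\A^3(J_\Omega).
\]
\begin{enumerate}
\item The class $z_x$ is killed by every regular homomorphism on $\A^3(J_\Omega)$.
\item If some nonzero multiple of $z_x$ is Albanese equivalent to zero, then $x$ is algebraic over~$F$.
\end{enumerate}
\end{mainthm}

In particular, square equivalence and abelian equivalence differ already on a Jacobian, where the cohomological objection above does not apply. Taking products with projective spaces, we obtain:

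\begin{maincor}\label{C:main}
Let $\Omega$ be algebraically closed, of transcendence degree at least one over $\Q$ or at least two over $\F_p$. Whenever $3\le n\le d-1$, there is a smooth projective variety $X$ of dimension $d$ over $\Omega$ such that the rank of $\A^n_{\ab}(X)/\A^n_{\alb}(X)$ is the cardinality of $\Omega$.
\end{maincor}

Over these fields, Question~\ref{Q:main} is thereby settled in every codimension except $n=2$, about which we prove nothing. The restriction on the field is discussed in Remark~\ref{R:field}.

\medskip

The difficulty in (1) is that it concerns homomorphisms about which almost nothing is known. We use only that a regular homomorphism turns $x\mapsto z_x$ into a homomorphism of abelian varieties, which may be tested on a Zariski dense subgroup. A density argument of this kind, with torsion points, is used in \cite[Prop.~3.1]{ACMV}. Our dense subgroup is infinite cyclic. A general curve of genus four has two trigonal pencils, and their difference $x_0\in J$ is the point studied by Griffiths in \cite[\S6(d)]{Gri}. Colombo and van Geemen \cite{CvG} showed that a pencil imposes relations on the cycles $[m]_*c$ modulo algebraic equivalence. In \S\ref{S:relation} we compute the trigonal relation modulo square equivalence, where it depends on the pencil. Subtracting the two relations shows that $z_{2x_0}$ is square equivalent to zero.

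For (2) we spread $z_x$ out over a base $U$, and take the component of its $\ell$-adic class in $H^2(U,P)$, where $P$ is the primitive quotient of $H^4(J)$. Invariants of this type go back to \cite{Ras,Fak,SSai,Ike}. Ours vanishes on Albanese-trivial classes. On $z_x$ it is the cup product of the Ceresa class with the Kummer class of $x$. We show in \S\ref{S:obstruction} that this product is nonzero when $x$ is transcendental; related arguments for exterior products appear in \cite{RS,GGP}. The curve is chosen in \S\ref{S:curve}, and the proofs are completed in \S\ref{S:proof}.

\subsection*{Notation and conventions}
Varieties are geometrically integral, and curves are smooth and projective unless stated otherwise. The groups $\A_{\sq}$, $\A_{\alb}$ and $\A_{\ab}$ are preserved by correspondences, since a family composed with a correspondence is again a family.

Throughout, $F$ is $\Q$ or $\F_p(t)$, with algebraic closure $\overline F$, and $\ell$ is a prime invertible in $F$. For a finite extension $k\subseteq\overline F$ of $F$ we put $G_k=\operatorname{Aut}(\overline F/k)$. For a $k$-scheme $Y$ we put $\overline Y=Y\times_k\overline F$. Cohomology is continuous \'etale cohomology \cite{Jan}, or equivalently pro-\'etale cohomology \cite{BS}.

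\section{Translates of the Ceresa cycle modulo square equivalence}\label{S:relation}

In this section $(C,o)$ is a pointed curve of genus $g\ge2$ over an algebraically closed field $\Omega$. We write $\iota:C\to J$ for the embedding $p\mapsto[p-o]$, and $c^-=[-1]_*c$. The symbol $\equiv$ denotes congruence in $\CH_1(J)$ modulo $\A^{g-1}_{\sq}(J)$.

\subsection{The relation attached to a trigonal pencil}
For $\alpha\in\CH_1(J)$ and $x\in J(\Omega)$, put
\[
\langle\alpha,x\rangle=\tau_{x*}\alpha-\alpha.
\]
The classes $\tau_{x*}\alpha$ form a family parameterized by $J$, namely the pullback of $\alpha$ under $(x,u)\mapsto u-x$. Pulling this family back by addition $J\times J\to J$ and evaluating on $([x]-[0])\times([y]-[0])$ gives
\begin{equation}\label{E:additive}
\langle\alpha,x+y\rangle\equiv\langle\alpha,x\rangle+\langle\alpha,y\rangle.
\end{equation}

\begin{pro}\label{P:trigonal}
Let $f:C\to\PP^1$ have degree three, let $D$ be a fiber, and let $\delta=[D-3o]\in J(\Omega)$. Then
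\begin{equation}\label{E:trigonal}
2\langle\kappa,\delta\rangle\equiv[2]_*c+2c^--6c.
\end{equation}
\end{pro}

\begin{proof}
The map $f$ is separable, because its degree is prime and $C$ is not rational. The pullback of the diagonal of $\PP^1\times\PP^1$ by $f\times f$ is therefore $\Delta_C+R$, where $R$ is the closure of the set of ordered pairs of distinct points lying in a common unramified fiber. Hence
\begin{equation}\label{E:surface}
\Delta_C+R=D\times C+C\times D\quad\text{in }\CH_1(C\times C).
\end{equation}
We push this forward by $\sigma(p,q)=\iota(p)+\iota(q)$.

First, $\sigma_*\Delta_C=[2]_*c$. Next, over the unramified fibers, the map sending $(p,q)\in R$ to the third point $r$ of the fiber is a double cover of an open subset of $C$. On it we have $\sigma(p,q)=\delta-\iota(r)$. Thus
\[
\sigma_*R=2\tau_{\delta*}c^-=2c^-+2\langle c^-,\delta\rangle.
\]
Finally, write $D=p_1+p_2+p_3$. By \eqref{E:additive},
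\[
\sigma_*(D\times C)=\sigma_*(C\times D)=\sum_{i=1}^3\tau_{\iota(p_i)*}c\equiv3c+\langle c,\delta\rangle.
\]
So \eqref{E:surface} gives $[2]_*c+2c^-+2\langle c^-,\delta\rangle\equiv6c+2\langle c,\delta\rangle$, which is \eqref{E:trigonal}.
\end{proof}

\subsection{Curves with two trigonal pencils}
The right side of \eqref{E:trigonal} does not involve $f$. We exploit this for a smooth curve $C\subseteq\PP^1\times\PP^1$ of bidegree $(3,3)$, which has genus four. Set
\[
x_0=[\mathcal O_C(1,-1)]\in J(\Omega).
\]

\begin{cor}\label{C:killed}
The class $z_{2x_0}$ is square equivalent to zero. If $J$ is simple and $x_0$ has infinite order, then $z_x\in\A^3_{\ab}(J)$ for all $x\in J(\Omega)$.
\end{cor}

\begin{proof}
The two projections $C\to\PP^1$ have degree three, and the corresponding points $\delta,\delta'$ satisfy $\delta-\delta'=x_0$. Subtract the two instances of \eqref{E:trigonal} and use \eqref{E:additive}. This gives $z_{2x_0}=\langle\kappa,2x_0\rangle\equiv0$.

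Let $\phi:\A^3(J)\to A(\Omega)$ be regular. Then $x\mapsto\phi(z_x)$ is a morphism $J\to A$ preserving the origin, hence a homomorphism. Its kernel contains $2x_0$, because $\A^3_{\sq}(J)\subseteq\A^3_{\ab}(J)$. If $x_0$ has infinite order, the kernel has positive dimension. If moreover $J$ is simple, the homomorphism is zero.
\end{proof}

\section{Choosing the curve over a global field}\label{S:curve}

We now find a curve over $F$ to which Corollary~\ref{C:killed} applies and whose Galois representations are as large as those of the generic curve.

\subsection{Review of $\ell$-adic cycle classes}\label{S:leray}
Let $k/F$ be finite, let $U$ be a smooth $k$-variety, and let $h:\mathcal Y\to U$ be smooth and projective. The Leray spectral sequence of $h$ with $\Ql$-coefficients degenerates, by hard Lefschetz and \cite{Del68}. Write $L^\bullet$ for the Leray filtration. If the class of $Z\in\CH^n(\mathcal Y)$ lies in $L^aH^{2n}(\mathcal Y,\Ql(n))$, we denote its image in the graded piece by
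\[
\cl^a(Z)\in H^a\bigl(U,R^{2n-a}h_*\Ql(n)\bigr).
\]
We use the following standard properties; see \cite{Jan,Ras}. Signs play no role, and we suppress them.
\begin{enumerate}
\item[(L1)] The classes $\cl^a$ commute with base change in $U$. A relative correspondence preserves $L^\bullet$, and acts on $\cl^a$ through its action on the cohomology of the fibers.
\item[(L2)] If the classes of $Z$ and $Z'$ lie in $L^a$ and $L^b$, then that of $Z\times_UZ'$ lies in $L^{a+b}$, and $\cl^{a+b}(Z\times_UZ')=\cl^a(Z)\cup\cl^b(Z')$.
\item[(L3)] For a section $s$ of an abelian scheme $\mathcal A\to U$, the class $\cl^1([s]-[0])\in H^1(U,V_\ell\mathcal A)$ is the Kummer class $\xi(s)$, which is additive in $s$. If $\mathcal A=U\times A$, the restriction of $\xi(s)$ to $\overline U$ is the map $s_*:H^1(\overline U,\Ql)^\vee\to V_\ell A$.
\end{enumerate}

Let $(C,o)$ be a pointed curve of genus four over $F$, and let $\theta$ be the class of the principal polarization of $J$. Put
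\[
V=H^7(\overline J,\Ql(4))=V_\ell J,\qquad M=H^5(\overline J,\Ql(3)),\qquad
P=\frac{H^4(\overline J,\Ql(3))}{\theta\cup H^2(\overline J,\Ql(2))}.
\]
The group $G_F$ acts on these spaces through algebraic representations of $\GSp(V)$. The space $P$ has dimension $42$, is irreducible under $\Sp(V)$, and has weight $-2$. The Lefschetz decomposition reads $M=M_0\oplus M_1$, where $M_0$ is irreducible of dimension $48$ and $M_1\cong V$. The Pontryagin product $M\otimes V\to H^4(\overline J,\Ql(3))$ is the exterior product $\bigwedge^3V(-1)\otimes V\to\bigwedge^4V(-1)$. It therefore induces a surjection
\begin{equation}\label{E:pairing}
M\otimes V\longrightarrow P.
\end{equation}
Since $[-1]$ acts trivially on $H^6(\overline J,\Ql)$, the Ceresa cycle has a class
\[
\nu=\cl^1(\kappa)\in H^1(G_F,M).
\]
We write $\nu_0$ for its component in $H^1(G_F,M_0)$.

\subsection{Specializing the generic curve}

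\begin{pro}\label{P:curve}
There is a smooth curve $C\subseteq\PP^1_F\times\PP^1_F$ of bidegree $(3,3)$, with a point $o\in C(F)$, such that:
\begin{enumerate}
\item[(a)] the point $x_0\in J(F)$ has infinite order;
\item[(b)] the Zariski closure of the image of $G_F$ in $\GSp(V)$ contains $\Sp(V)$;
\item[(c)] $\nu_0\ne0$;
\item[(d)] if $F=\F_p(t)$, then $J$ is ordinary.
\end{enumerate}
\end{pro}

\begin{proof}
Use coordinates $([u_0:u_1],[v_0:v_1])$, and let $o=([1:0],[1:0])$. The curves of bidegree $(3,3)$ through $o$ are parameterized by $\PP^{14}_F$. Let $B$ be the open subset of smooth curves. These are canonically embedded by $\mathcal O(1,1)$, and a canonical curve of genus four lies on a unique quadric. So the nonempty fibers of $B\to\mathcal M_{4,1}$ have dimension four, and this map is dominant. In characteristic $p$ the generic curve is ordinary \cite{Kob}, and we shrink $B$ so that all its members are ordinary.

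The constructions of \S\ref{S:leray} apply to the universal curve over $B$. The classes $\xi(x_0)$ and $\nu_0$ give extensions of lisse sheaves
\begin{equation}\label{E:extensions}
0\to V\to\mathcal K\to\Ql\to0,\qquad 0\to M_0\to\mathcal E\to\Ql\to0.
\end{equation}

\smallskip\noindent\emph{Step 1: The extension $\mathcal K$ does not split.}
Choose $\lambda\in F^\times$ of infinite order, and let $C_\ast$ be the union of the three curves
\[
C_i:\ u_0v_1=\lambda^iu_1v_0\qquad(i=0,1,2).
\]
This is a reduced member of $\PP^{14}_F$. Each $C_i$ passes through $o$ and through $o'=([0:1],[0:1])$. On $C_i$ the bundle $\mathcal O(1,-1)$ is trivialized by $e_i=u_0/v_0=\lambda^iu_1/v_1$. For $m>0$, a section of $\mathcal O_{C_\ast}(m,-m)$ restricts to $a_ie_i^m$ on $C_i$, with $a_i$ constant. Comparison at $o$ gives $a_0=a_1=a_2$, and comparison at $o'$ gives $a_0=\lambda^ma_1$. Hence the section is zero.

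By semicontinuity, $\mathcal O(m,-m)$ has no nonzero section on the generic curve. Thus $x_0$ has infinite order over the function field $F(B)$. The Mordell--Weil group over this finitely generated field is finitely generated, so the Kummer class of $x_0$ is nonzero.

\smallskip\noindent\emph{Step 2: The monodromy of $V$ and of $\mathcal E$.}
Both sheaves are pulled back from lisse sheaves on the stack $\mathcal M_{4,1}$ over $\Z[1/\ell]$. Over $\C$, the mapping class group surjects onto $\Sp_8(\Z)$. The Torelli group acts on the extension defined by the Ceresa cycle through twice the Johnson homomorphism (\cite[\S6]{Hai}; for the $\ell$-adic formulation see \cite{HM}). The Johnson homomorphism is onto $\bigwedge^3H_1(C,\Z)$ \cite{Joh}. The geometric monodromy group of $\mathcal E\oplus V$ therefore has Zariski closure $M_0\rtimes\Sp(V)$.

The same holds in characteristic $p\ne\ell$. Indeed, $\mathcal M_{4,1}$ is the complement of a relative normal crossings divisor in a smooth proper stack over $\Z[1/\ell]$. A lisse sheaf on it is tame along the boundary by Abhyankar's lemma, so its geometric monodromy group is the same on all geometric fibers (\cite[Exp.~XIII]{SGA1}; see \cite[\S\S4--5]{DM} for stacks).

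Since $\overline B$ dominates the normal stack $\mathcal M_{4,1}\otimes\overline F$, its fundamental group has open image. The group $M_0\rtimes\Sp(V)$ is connected, so it is also the Zariski closure of the monodromy over $\overline B$. In particular $\mathcal E$ does not split on $B$.

\smallskip\noindent\emph{Step 3: Specialization.}
We apply Serre's argument \cite[\S10.6]{Ser}. The image $\Pi$ of $\pi_1(B)$ acting on $\mathcal K\oplus\mathcal E$ is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open. The field $F$ is Hilbertian and $B$ is open in a projective space. Hence there is a point $b\in B(F)$ for which $G_F\to\pi_1(B)\to\Pi/\Phi$ is surjective. Then $G_F\to\Pi$ is surjective as well.

Let $C$ be the fiber over $b$. It satisfies (b) and (d), and both extensions \eqref{E:extensions} remain nonsplit as $G_F$-modules. This gives (c). It also gives (a), since a torsion point has zero Kummer class in $H^1(G_F,V)$.
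\end{proof}

\begin{rem}[Finite extensions of $F$]\label{R:finite}
Conditions (b) and (c) persist over every finite extension $k/F$. For (b) this is because $\Sp(V)$ is connected. For (c) it is because restriction to an open subgroup is injective on cohomology with $\Ql$-coefficients. In particular $V$ and $P$ are irreducible $G_k$-modules, and $J$ is geometrically simple.
\end{rem}

\section{An obstruction to Albanese equivalence}\label{S:obstruction}

From now on $(C,o)$ is as in Proposition~\ref{P:curve}. Let $k/F$ be finite and let $U$ be a smooth $k$-variety. For $Z\in\CH^3(U\times J)$ with class in $L^2$, let
\[
\epsilon(Z)\in H^2(U,P)
\]
be the image of $\cl^2(Z)$. We first show that $\epsilon$ obstructs Albanese equivalence, and then compute it on translates of the Ceresa cycle.

\subsection{Vanishing on Albanese kernels}

\begin{lem}\label{L:niveau}
Let $T$ be a smooth projective variety of dimension $e\ge1$ over $\overline F$, and let $\Gamma\in\CH^3(T\times\overline J)$. Then the composite
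\[
H^{2e-2}(T,\Ql(e))\xrightarrow{\ \Gamma_*\ }H^4(\overline J,\Ql(3))\longrightarrow P
\]
is zero.
\end{lem}

\begin{proof}
Choose a finite extension $k/F$ over which $T$, $\Gamma$ and a polarization of $T$ are defined. The composite is $G_k$-equivariant. If it is nonzero, it is surjective by Remark~\ref{R:finite}. Hard Lefschetz identifies its source with $H^2(T,\Ql(2))$. Together with cup product by $\theta$, we then obtain a surjection
\begin{equation}\label{E:surj}
\bigl(H^2(T,\Ql)\oplus H^2(\overline J,\Ql)\bigr)(-1)\longrightarrow H^4(\overline J,\Ql).
\end{equation}

Suppose $F=\Q$, and embed $\overline F$ in $\C$. Then \eqref{E:surj} comes from a surjection of rational Hodge structures. Its source has no component of type $(4,0)$, whereas $h^{4,0}(J)=1$. This is a contradiction.

Suppose $F=\F_p(t)$. Choose a place of $k$, with residue field $\F_q$, at which $T$ has good reduction and $J$ has good ordinary reduction. All eigenvalues of geometric Frobenius on the source of \eqref{E:surj} are algebraic integers divisible by $q$. Fix a $p$-adic valuation on $\overline\Q$. Four of the eigenvalues on $H^1(\overline J,\Ql)$ are units, and their product is an eigenvalue on $H^4(\overline J,\Ql)$. This is again a contradiction.
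\end{proof}

Let $\Omega\supseteq\overline F$ be algebraically closed. It is the filtered union of its smooth finitely generated $\overline F$-subalgebras. Any finite collection of varieties, morphisms, cycles and rational equivalences over $\Omega$ is therefore defined over a smooth affine variety $U$ over a finite extension $k/F$, with $\mathcal O(\overline U)\subseteq\Omega$. We call $U$ a \emph{spread} of the collection. We may enlarge a spread to accommodate further data.

\begin{pro}\label{P:vanishing}
Let $z\in\A^3_{\alb}(J_\Omega)$. Over a sufficiently large spread $U$, the corresponding cycle $Z\in\CH^3(U\times J)$ has class in $L^2$, and $\epsilon(Z)=0$.
\end{pro}

\begin{proof}
By additivity we may assume $z=\Gamma_*w$, where $w=\sum n_j[s_j]$ lies in the Albanese kernel of a smooth projective variety $T$ of dimension $e\ge1$. Choose $U$ over which the following are defined: a smooth projective model $h:\mathcal T\to U$ of $T$, the sections $s_j$, the class $\Gamma$, and a model $a:\mathcal T\to\mathcal A$ of an Albanese morphism, with $\mathcal A$ an abelian scheme. We may assume that $Z=\Gamma_*w$ and $\sum n_j\,a(s_j)=0$ hold over $U$.

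As $\sum n_j=0$, the class of $w$ lies in $L^1$. By (L1) and (L3),
\[
a_*\cl^1(w)=\sum n_j\,\xi(a(s_j))=0.
\]
The map $a_*:R^{2e-1}h_*\Ql(e)\to V_\ell\mathcal A$ is an isomorphism, as one sees on the geometric generic fiber. So the class of $w$ lies in $L^2$. By (L1) the same is true of $Z$, and $\epsilon(Z)$ is the image of $\cl^2(w)$ under the morphism of lisse sheaves
\[
R^{2e-2}h_*\Ql(e)\longrightarrow P
\]
induced by $\Gamma$. By Lemma~\ref{L:niveau}, this morphism is zero at an $\overline F$-point of $U$. It is therefore zero, since $U$ is connected.
\end{proof}

\subsection{Nonvanishing on transcendental translates}
The pairing \eqref{E:pairing} gives a map $M\to\Hom(V,P)$. The image of $\nu$ in $H^1(G_F,\Hom(V,P))$ is the class of an extension of $G_F$-modules
\begin{equation}\label{E:E}
0\longrightarrow P\longrightarrow E\longrightarrow V\longrightarrow0.
\end{equation}

\begin{lem}\label{L:nonsplit}
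The extension \eqref{E:E} does not split over any finite extension $k/F$.
\end{lem}

\begin{proof}
The irreducible constituents of $V\otimes V$ under $\Sp(V)$ have dimensions $36$, $27$ and $1$. So \eqref{E:pairing} vanishes on $M_1\otimes V$. Being surjective, it is nonzero on $M_0\otimes V$. Thus $M\to\Hom(V,P)$ kills $M_1$ and embeds the irreducible module $M_0$. Since $\GSp(V)$ is reductive, $M_0$ is a direct summand of the $G_k$-module $\Hom(V,P)$. The class of \eqref{E:E} is the image of $\nu_0$ under the inclusion of this summand. It is nonzero by Remark~\ref{R:finite}.
\end{proof}

\begin{pro}\label{P:nonvanishing}
Let $U$ be a smooth variety over a finite extension $k/F$, and let $x:U\to J_k$ be a nonconstant morphism. Then the class of $Z_x=\tau_{x*}\kappa_U-\kappa_U\in\CH^3(U\times J)$ lies in $L^2$, and $\epsilon(Z_x)\ne0$.
\end{pro}

\begin{proof}
The cycle $Z_x$ is the pushforward of $\kappa_U\times_U([x]-[0])$ under addition. By (L1)--(L3), its class lies in $L^2$, and
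\[
\epsilon(Z_x)=\nu\cup\xi(x),
\]
where the cup product is taken with respect to \eqref{E:pairing}. Equivalently, $\epsilon(Z_x)$ is the image of $\xi(x)$ under the connecting map $H^1(U,V)\to H^2(U,P)$ of \eqref{E:E}.

Suppose that $\epsilon(Z_x)=0$. This persists under base change. After enlarging $k$, we may therefore assume that $U$ is a smooth affine curve on which $x$ is nonconstant. We may also assume that $U$ is the complement of finitely many $k$-points in a smooth projective curve $Y$. Put $W=H^1(\overline U,\Ql)^\vee$. There is an exact sequence of $G_k$-modules
\begin{equation}\label{E:W}
0\longrightarrow\Ql(1)^r\longrightarrow W\longrightarrow V_\ell\operatorname{Jac}(Y)\longrightarrow0.
\end{equation}
The morphism $x$ extends to $Y$ and induces a nonzero homomorphism $\operatorname{Jac}(Y)\to J_k$. This is surjective because $J$ is geometrically simple. Hence $x_*:W\to V$ is surjective.

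By our assumption, $\xi(x)$ lifts to $H^1(U,E)$. The restriction of a lift to $\overline U$ is a $G_k$-invariant element of $H^1(\overline U,E)=\Hom(W,E)$. By (L3), it is a $G_k$-equivariant map $\eta:W\to E$ lifting $x_*$. In particular $\eta$ maps $\ker x_*$ into $P$.

Now $P$ is irreducible, of dimension $42$ and weight $-2$. By \eqref{E:W}, every Jordan--H\"older constituent of $W$ has either dimension one or weight $-1$. So $\eta$ vanishes on $\ker x_*$, and descends to a $G_k$-equivariant section $V\to E$. This contradicts Lemma~\ref{L:nonsplit}.
\end{proof}

\section{Comparing abelian and Albanese equivalence}\label{S:proof}

It remains to combine Corollary~\ref{C:killed} with the two propositions of \S\ref{S:obstruction}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $(C,o)$ as in Proposition~\ref{P:curve}. Then $J_\Omega$ is simple and $x_0$ has infinite order, so (1) follows from Corollary~\ref{C:killed}.

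For (2), suppose that $mz_x\in\A^3_{\alb}(J_\Omega)$ with $m\ne0$. Choose a spread $U$ over which $x$ is defined and to which Proposition~\ref{P:vanishing} applies. Then $m\,\epsilon(Z_x)=0$ in the $\Ql$-vector space $H^2(U,P)$. By Proposition~\ref{P:nonvanishing}, the morphism $x:U\to J_k$ is constant. Hence $x\in J(\overline F)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
The field $\Omega$ contains a copy of $F$ over which it is not algebraic. By \eqref{E:additive} and Theorem~\ref{T:main}, the map $x\mapsto z_x$ induces an injective homomorphism
\begin{equation}\label{E:lattice}
J(\Omega)/\Lambda\hookrightarrow\A^3_{\ab}(J_\Omega)/\A^3_{\alb}(J_\Omega),\qquad\text{where }\ 2\Z x_0\subseteq\Lambda\subseteq J(\overline F).
\end{equation}

We claim that $J(\Omega)/J(\overline F)$ has rank $|\Omega|$. This is clear if $\Omega$ is uncountable, since $J(\overline F)$ is countable. If $\Omega$ is countable, take any $r\ge1$ and a curve $Y\subseteq\overline J^{\,r}$ that lies in no translate of a proper abelian subvariety. Embed $\overline F(Y)$ in $\Omega$ over $\overline F$. The $r$ projections $Y\to\overline J$ give points of $J(\Omega)$ that are linearly independent modulo $J(\overline F)$. This proves the claim.

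Now let $X=J_\Omega\times\PP^{d-4}$, with projection $\pi:X\to J_\Omega$ and hyperplane class $H$. The correspondence $z\mapsto\pi^*z\cdot H^{n-3}$ from $\CH^3(J_\Omega)$ to $\CH^n(X)$ has the left inverse $z'\mapsto\pi_*(z'\cdot H^{d-1-n})$. Both preserve $\A_{\ab}$ and $\A_{\alb}$. So the target of \eqref{E:lattice} is a direct summand of $\A^n_{\ab}(X)/\A^n_{\alb}(X)$, which therefore has rank at least $|\Omega|$. The opposite inequality holds because $\CH^n(X)$ has cardinality at most $|\Omega|$.
\end{proof}

\begin{rem}[The closure of rational equivalence]
By \eqref{E:lattice}, the set of $x$ for which $z_x$ is Albanese equivalent to zero is countable and Zariski dense in $J$. Over $\C$, the closure of $2\Z x_0$ in the analytic topology is an infinite compact group, hence uncountable. It therefore contains a point $x\notin J(\overline\Q)$. For such $x$, the cycle $z_x$ is a limit in the Chow topology of cycles square equivalent to zero. Chen and Hu show that the closure of rational equivalence in this topology is an adequate relation containing products of algebraically trivial cycles \cite[Thm.~1.2]{CH}. Thus $z_x$ lies in the closure of rational equivalence, although no nonzero multiple of it is Albanese equivalent to zero.
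\end{rem}

\begin{rem}[The ground field]\label{R:field}
Some hypothesis on $\Omega$ is needed in Corollary~\ref{C:main}. Over $\overline\F_p$ the whole group $\A^n(X)$ is torsion. Over $\overline\Q$ the Bloch--Beilinson conjectures predict that the kernel of the Abel--Jacobi map is torsion, and hence that $\A^n_{\ab}(X)$ is torsion. In characteristic zero our hypothesis is therefore expected to be optimal.
\end{rem}

\end{document}
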